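\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{center}{\Large\textbf{Harmonic entrainment of localized patterns with phase symmetry}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
\textbf{A weak signal can lock the position and phase of a localized pattern in a small domain of velocity and frequency disparities. We study entrainment outside this domain with a locking system that is exact in the signal amplitude $a$ and valid for all disparities. We prove that a stable pattern driven by a generic train of Gaussian pulses has an Arnold tongue at every rational ratio $p/q$, with width of order exactly $a^q$, and that the tongues form a devil's staircase. This establishes, for periodic signals, the harmonic entrainment conjectured by Palacio Mizrahi, Zilberg and Gat. A single weak injected pulse produces no such tongues, but it can capture the position of any stable even complex-Ginzburg-Landau pulse at almost every detuning, in a velocity window of order $a^2$.}

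\section{Introduction}
A driven oscillator can lock at frequencies that are rationally related to that of the drive. In the standard circle map, the tongue of ratio $p/q$ has a width of at most order $a^q$ in the drive amplitude \cite{arnold}, and this order is attained \cite{bst,banerjee}. Harmonic locking is not automatic, however. An Adler equation with periodically modulated coefficients has no fractional tongues \cite{mirollo}, and the staircase observed in a single-mode laser under modulated injection was accordingly attributed to the dynamics of its amplitude \cite{lingnau}. Higher-order tongues and staircases have also been reported for pulses and breathers in driven Kerr resonators \cite{hunk,xian}.

A localized pattern with an internal phase symmetry has two variables that can lock, its position and its phase. Their joint locking has been studied in mode-locked lasers \cite{margalit,gatkiel}, and related rigorous results exist for forced modulated waves \cite{rp,rsty}. Palacio Mizrahi, Zilberg and Gat \cite{mzg} showed that, to first order in the signal, the two variables obey a universal dynamical system. Its fixed points occupy a bounded domain of velocity and frequency disparities, of size proportional to $a$. These authors conjectured that a complex structure of harmonic entrainment lies beyond this domain, in analogy with the fractal locking diagrams of single oscillators.

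Here we prove this conjecture for spatially periodic signals, in the sense that tongues open at all rational ratios and form a devil's staircase. The first-order system cannot decide the question, because the terms it neglects contribute to the fractional tongues at leading order in $a$. We therefore work with the field equation itself. The reduction to two variables uses standard invariant manifold methods \cite{henry,ssw}. The main task is to show that infinitely many resonance coefficients are nonzero for a pattern whose shape is unknown.

Our results are of two kinds. For a general stable pattern we derive the exact locking system, find the widths of the tongues, express their small-velocity limit through the adjoint zero modes, and show that Gaussian pulse trains open all of them at once. In this limit the fractional tongues are created by the motion of the pattern, with no help from its amplitude.

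We then apply the theory to pulses of the cubic-quintic complex Ginzburg-Landau (QCGL) equation, and return to the single Gaussian injection of Ref.~\cite{mzg}. There we rule out fractional tongues, and show that the position can nevertheless be entrained far outside the bounded locking domain.

\section{Exact locking dynamics with a phase symmetry}
Consider a complex field on the line that obeys
\begin{equation}\label{eq:pde}
\partial_t\psi=\mathcal O[\psi]+ae^{-i\omega t}f(x-vt),\qquad
\mathcal O[\psi]=\sum_{j=1}^{2l}d_j\partial_x^j\psi+N(|\psi|^2)\psi ,
\end{equation}
where $N$ is a complex polynomial and $(-1)^l\re d_{2l}<0$. The signal $f$ is bounded and holomorphic in a strip around the real axis. It need not decay, so we work in the space $X$ of bounded uniformly continuous functions.

As in Ref.~\cite{mzg}, a \emph{stable pattern} is an exponentially localized solution of $\mathcal O[\psi_0]=0$ with a spectral gap. That is, the real-linear stability operator $\mathcal L$ has a zero eigenvalue of algebraic multiplicity two, with modes $\psi_\xi=-\psi_0'$ and $\psi_\varphi=-i\psi_0$, and the remaining spectrum lies a positive distance to the left of the imaginary axis. The spectrum is the same in $X$ and in $L^2$, and the adjoint zero modes decay exponentially with their derivatives \cite{sandstede}. We write the projections on the zero modes as
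\begin{equation}
\ell_j(g)=\re\int P_j(x)g(x)\,dx,\qquad \ell_i(\psi_j)=\delta_{ij},\qquad i,j\in\{\xi,\varphi\},
\end{equation}
and let $\Pi=1-\psi_\xi\ell_\xi-\psi_\varphi\ell_\varphi$. The transforms $\hat P_j(\kappa)=\int P_je^{i\kappa x}dx$ are analytic for real $\kappa$. We shall also need
\begin{equation}\label{eq:R}
R=P_\varphi+iP_\xi',\qquad \hat R(\kappa)=\hat P_\varphi(\kappa)+\kappa\hat P_\xi(\kappa).
\end{equation}
Integration by parts gives $\re\int R\psi_\varphi\,dx=\ell_\varphi(\psi_\varphi)+\ell_\xi(\psi_\xi)=2$, so $R$ never vanishes identically.

By the implicit function theorem, a field close to a shifted and rotated copy of the pattern can be written as $\psi=e^{-i\varphi}(\psi_0+w)(x-\xi)$ with $\Pi w=w$. Define
\begin{equation}
y=\xi-vt,\qquad \theta=\varphi-\omega t,\qquad z=ae^{i\theta},\qquad f_y(x)=f(x+y).
\end{equation}
Equation \eqref{eq:pde} then becomes the autonomous system
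\begin{gather}
\partial_tw=\mathcal Lw+\Pi F,\qquad \dot y=S_\xi-v,\qquad \dot z=iz(S_\varphi-\omega),\label{eq:full}\\
F=zf_y+Q(w)+S_\xi w'+iS_\varphi w,\qquad S_j=\ell_j(F),\label{eq:F}
\end{gather}
where $Q(w)=\mathcal O[\psi_0+w]-\mathcal Lw$. We measure $w$ in the norm of the fractional power space $X^{3/4}$, which controls $\sup|w|+\sup|w'|$. For small $\|w\|$ the linear equations \eqref{eq:F} determine $S_\xi,S_\varphi$ as real-analytic functions of $(w,y,z)$, with $S_j=\ell_j(zf_y)+O(\|w\|^2+|z|\|w\|)$.

We eliminate $w$ with the following form of the invariant manifold theorem \cite[Sec.~6.1]{henry}. Let
\[
\partial_tw=\mathcal Lw+G(w,u),\qquad \dot u=u_*+Ju+H(w,u),
\]
where $u$ is finite dimensional, $u_*$ is constant, $J$ is antisymmetric, $\Pi G=G$, and $G,H$ are smooth with bounded derivatives for $\|w\|\le b$. Suppose that $\sup\|G\|_X/b$ and the Lipschitz constants of $G,H$ are below a threshold that depends only on $\mathcal L$ and an integer $r$. Then the solutions that obey $\|w\|\le b$ for all $t\le0$ form an invariant graph $w=W(u)$, with $r$ bounded continuous derivatives. Every solution with small $w(0)$ approaches a solution on the graph, at a distance bounded by $\text{const}\cdot e^{-\gamma t}\|w(0)-W(u(0))\|$ with $\gamma>0$.

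To apply the theorem near given disparities $v_*,\omega_*$, take $u=(y,\Lambda z,\Lambda(v-v_*),\Lambda(\omega-\omega_*))$. The terms $-v_*$ and $-i\omega_*z$ supply $u_*$ and $J$. In the other terms, cut off $z$, $v-v_*$ and $\omega-\omega_*$ radially outside a radius $a_0$. This does not affect solutions inside that radius, since $|z|$, $v$ and $\omega$ are conserved. The Lipschitz constants are now $O(b+\Lambda^{-1}+\Lambda a_0)$, and $\|G\|_X=O(a_0+b^2)$. The hypotheses are met by taking $b$ small, $\Lambda$ large and then $a_0$ small, all independently of $v_*,\omega_*$.

The characterization by backward solutions shows that graphs built with different choices agree where they overlap. It also shows that $W=0$ at $z=0$, and that $W$ inherits any period of $f$. Thus, for $a<a_0$ and \emph{all} $v,\omega$, every solution that starts near the pattern converges exponentially to one governed by
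\begin{equation}\label{eq:lock}
\textbf{Exact locking system:}\qquad \dot y=C_\xi(y,z)-v,\qquad \dot\theta=C_\varphi(y,z)-\omega ,
\end{equation}
where $C_j$ is $S_j$ evaluated on the graph, and
\begin{align}
C_\xi&=\re[zA(y)]+O(|z|^2),& A(y)&=\int P_\xi f_y\,dx,\label{eq:A}\\
C_\varphi&=\re[zB(y)]+O(|z|^2),& B(y)&=\int P_\varphi f_y\,dx.\label{eq:B}
\end{align}
The remainders depend on $v$ and $\omega$. We fix $a_0$ so that the $C_j$ are of class $C^5$ in $(y,z,v,\omega)$; for any $r$ they are of class $C^r$ when $|z|$ is small enough. Dropping the remainders gives the system of Ref.~\cite{mzg}. The structure that survives at all orders is that amplitude and phase enter only through the smooth variable $z$.

\section{Arnold tongues of a periodic signal}
Let $f$ have period $L=2\pi/k$. Fix $v\ne0$ and a compact interval $I$ of detunings. For $\omega$ in a fixed neighborhood of $I$ and $a$ below some $a_1>0$, the displacement $y$ is monotone in time, and
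\begin{equation}\label{eq:Phi}
\frac{d\theta}{dy}=\Phi\equiv\frac{\omega-C_\varphi}{v-C_\xi}=\frac\omega v+O(a),\qquad v\,\partial_\omega\Phi=1+O(a)>0 .
\end{equation}
Advancing $y$ by $L$ defines a circle diffeomorphism. Its rotation number $\sigma=\lim\theta/(ky)$, the \emph{winding ratio}, is continuous and monotone in $\omega$, and equals $\omega/(kv)$ when $a=0$. It takes the value $p/q$, always written in lowest terms, precisely when there is a periodic state in which the phase slips by $p$ turns while the pattern passes $q$ periods of the signal. Harmonic entrainment means that this happens on an interval of $\omega$.

Let $\Theta(z,\omega)$ be the increment of $\theta$ between $y=0$ and $y=qL$ for the initial value $z$. By \eqref{eq:Phi}, $\Theta/(qL)=\omega/v+O(a)$ uniformly in $q$, and the variational equation gives $v\,\partial_\omega\Theta>0$. Hence, whenever $kvp/q$ is in or near $I$, the equation $\Theta=2\pi p$ has a unique smooth root $\omega=\Omega(z)$ on the whole disk $|z|<a_1$, with $a_1$ independent of $p/q$. The section of the $p/q$ tongue at amplitude $a$ is the range of $\Omega$ on the circle $|z|=a$.

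Although the graph $W$ has only finite smoothness, $\Omega$ is \emph{real analytic} in $z$ and $v$. To see this, return to \eqref{eq:full}, whose solutions are analytic in the initial data, the parameters and $t>0$ \cite[Sec.~3.4]{henry}. Start at $y=0$ and follow the solution until $|y|=qL$. Since $\dot y\neq0$, the phase increment $\vartheta$ and the final shape $\tilde w$ are analytic in $(w,z,v,\omega)$. The periodic state solves
\begin{equation}\label{eq:per}
\vartheta+2\pi p\,\mathrm{sgn}\,v=0,\qquad \tilde w-w=0 ,
\end{equation}
and it suffices to show that the derivative of these equations with respect to $(\omega,w)$ is invertible there.

For this purpose measure $w$ and $\tilde w$ by their deviations $h$ and $\tilde h$ from the graph. This amounts to a $C^1$ change of variables, together with the addition of a multiple of the first linearized equation to the second, so it does not affect invertibility. Since the graph is invariant, $\tilde h=0$ for $h=0$ and all $\omega$. The derivative is therefore triangular, with diagonal blocks $\partial_\omega\vartheta\ne0$ and $T-1$, where $T=\partial\tilde h/\partial h$. Exponential attraction to the graph makes $\|T^j\|$ decay exponentially in $j$, so $T-1$ is invertible. The analytic implicit function theorem now proves the claim.

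The form of $\Omega$ near $z=0$ follows from the fact that it has the same value at all points where a periodic orbit crosses $y=0$ modulo $L$. The crossing after $z$ is $\tilde z=e^{2\pi ip/q}z+O(|z|^2)$, and $|\tilde z|=|z|$. Consider the lowest homogeneous term in the Taylor series of $\Omega$ that is not a function of $|z|$ alone. Comparing terms of this degree in $\Omega(\tilde z)=\Omega(z)$ shows that it is invariant under rotation by $2\pi p/q$. It thus contains only monomials $z^i(z^*)^j$ with $i-j$ divisible by $q$, and its degree is at least $q$. Consequently
\begin{equation}\label{eq:Omega}
\Omega(z)=\Omega_0(|z|^2)+\re(K_{p/q}z^q)+O(|z|^{q+1}),
\end{equation}
where $\Omega_0$ is a polynomial with $\Omega_0(0)=kvp/q$, and $K_{p/q}$ is analytic in $v\ne0$. The range of \eqref{eq:Omega} on $|z|=a$ has length
\begin{equation}\label{eq:width}
\textbf{Tongue width:}\qquad \Delta\omega_{p/q}=2|K_{p/q}|\,a^q+O(a^{q+1}).
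\end{equation}

A nonzero $K_{p/q}$ controls the tongue far beyond its tip. The $q$th Fourier coefficient of $\theta\mapsto\Omega(ae^{i\theta})$ is analytic for $|a|<a_1$ and begins with $K_{p/q}a^q/2$. If $K_{p/q}\neq0$, the tongue can therefore shrink to a point only at isolated values of $a$ in $(0,a_1)$.

The interior of a tongue contains stable states. For $\omega$ in the interior, $\Theta-2\pi p$ has the sign of $(\omega-\Omega)/v$. On the circle $|z|=a$ it takes both signs and, by analyticity of $\Omega$, has finitely many zeros. It thus changes sign in both directions, so one of the periodic orbits is attracting. Since the graph attracts as well, this orbit is an orbitally asymptotically stable solution of \eqref{eq:full}.

\section{Universal tongue coefficients and the devil's staircase}
It remains to show that the $K_{p/q}$ do not vanish. We first find their limit at small velocity. Set $Y=ky$, $z=2kv\eta$, $\omega=kv\rho$ and $\tilde A=kA$. Because $C_j$ vanishes at $z=0$, the quotient $C_j/v$ extends to $v=0$ as a $C^{r-1}$ function of the new variables. At $v=0$, Eq.~\eqref{eq:Phi} reads
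\begin{equation}\label{eq:scaled}
\frac{d\eta}{dY}=i\eta\,\frac{\rho-\eta B-\eta^*B^*}{1-\eta\tilde A-\eta^*\tilde A^*}\,.
\end{equation}
The root $\rho=\Omega/(kv)$ is then $C^{r-1}$ in $v$ and in the initial value $\eta_0$ near $v=\eta_0=0$. Taking $r\ge q+2$ and comparing Taylor coefficients gives
\begin{equation}\label{eq:KM}
K_{p/q}=(2kv)^{1-q}\,[M_{p/q}+O(v)],
\end{equation}
where $M_{p/q}$ is the coefficient of $\eta_0^q$ in the root $\rho$ belonging to \eqref{eq:scaled}. It is universal, in that it depends on the pattern only through $A$ and $B$.

To extract this coefficient we may treat $\eta^*$ as an independent variable and set it to zero. A similar passage to a holomorphic problem is used for circle maps in Ref.~\cite{banerjee}. Writing $\eta=\eta_0e^{i\phi}$, we obtain
\begin{equation}\label{eq:hol}
\frac{d\phi}{dY}=\frac{\rho-\eta_0Be^{i\phi}}{1-\eta_0\tilde Ae^{i\phi}},\qquad \phi(0)=0,\quad\phi(2\pi q)=2\pi p .
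\end{equation}
By the implicit function theorem, $\rho$ is a holomorphic function of the pair $(\eta_0\tilde A,\eta_0B)$ near the origin of the space of continuous $2\pi$-periodic functions. Hence $M_{p/q}$ is a continuous homogeneous polynomial of degree $q$ in $(\tilde A,B)$.

The rotation argument that led to \eqref{eq:Omega} applies to \eqref{eq:scaled}, so $\rho=p/q+M_{p/q}\eta_0^q+\cdots$. Moving the origin of $Y$ to $Y_0$ leaves $\rho$ unchanged and multiplies $\eta_0$ by $e^{ipY_0/q}$ to leading order. It therefore multiplies $M_{p/q}$ by $e^{-ipY_0}$. In terms of the series $f=\sum f_ne^{inkx}$, this means that $M_{p/q}$ contains only products
\begin{equation}\label{eq:select}
f_{n_1}\cdots f_{n_q}\quad\text{with}\quad n_1+\dots+n_q=-p .
\end{equation}

For explicit formulas put $\zeta=1/\eta$ and $D=B-\rho\tilde A$, which turns \eqref{eq:hol} into
\begin{equation}
\frac{d\zeta}{dY}=-i\rho\zeta+iD+\frac{i\tilde AD}{\zeta-\tilde A}\,.
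\end{equation}
Let $\rho_n=n+p/q$, and let angle brackets denote the mean over the period $2\pi q$ of $\zeta$. Multiplying by $e^{i\rho_0Y}$ and averaging yields the identity
\begin{equation}\label{eq:ident}
(\rho-\rho_0)\langle\zeta e^{i\rho_0Y}\rangle=\langle De^{i\rho_0Y}\rangle+\Bigl\langle\frac{\tilde AD\,e^{i\rho_0Y}}{\zeta-\tilde A}\Bigr\rangle .
\end{equation}
The first term on the right vanishes for $q\ge2$. Since $\zeta=e^{-i\rho_0Y}/\eta_0+O(1)$, the integer and half-integer coefficients are
\begin{equation}\label{eq:M12}
M_{p/1}=f_{-p}\hat R(-pk),\qquad M_{p/2}=\bigl\langle\tilde A\,(B-\tfrac p2\tilde A)\,e^{ipY}\bigr\rangle .
\end{equation}

For any $q\ge2$, setting $\tilde A=0$ in \eqref{eq:ident} gives $\rho=\rho_0$. This is the absence of fractional tongues in the Adler equation. The solution in that case is
\[
\zeta=e^{-i\rho_0Y}(Z+U),\qquad U(Y)=\sum_n\frac{B_n}{\rho_n}e^{i\rho_nY},\qquad Z=\frac1{\eta_0}-U(0),
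\]
where $B_n=\hat P_\varphi(nk)f_n$, and likewise $\tilde A_n=k\hat P_\xi(nk)f_n$, denote Fourier coefficients. Inserting it in \eqref{eq:ident} gives, to first order in $\tilde A$,
\[
\rho-\rho_0=\Bigl\langle\frac{\tilde ABe^{2i\rho_0Y}}{Z(Z+U)}\Bigr\rangle=\sum_{j\ge0}\frac{(-1)^j}{Z^{j+2}}\langle\tilde ABe^{2i\rho_0Y}U^j\rangle .
\]
The shift $Y\to Y+2\pi$ shows that the $j$th mean vanishes unless $q$ divides $j+2$. The part of $M_{p/q}$ linear in $\tilde A$ is therefore
\begin{equation}\label{eq:M1}
M^{(1)}_{p/q}=(-1)^q\langle\tilde ABe^{2i\rho_0Y}U^{q-2}\rangle=\frac{(-1)^{q+1}}{q-1}\sum_n\rho_n\tilde A_n\langle e^{i\rho_nY}U^{q-1}\rangle ,
\end{equation}
where we used $U'=iBe^{i\rho_0Y}$ and integrated by parts.

Now take the signal to be a train of Gaussian pulses,
\begin{equation}\label{eq:train}
f(x)=\sum_{j\in\mathbb Z}e^{-c(x-jL)^2},\qquad f_n=\frac{\sqrt{\pi/c}}{L}\,s^{n^2},\qquad s=e^{-k^2/4c},
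\end{equation}
and assume for the moment that the phase of the pattern responds to a uniform signal,
\begin{equation}\label{eq:cw}
\hat P_\varphi(0)\ne0 .
\end{equation}
Apart from a positive factor, $M_{p/q}$ is a holomorphic function of $s$ in the unit disk, to which the product \eqref{eq:select} contributes the power $\sum n_i^2$. Moving two indices that differ by two or more towards each other lowers this power. For $q\ge2$ the lowest power thus comes from a single product, $f_{n_+}^{m_+}f_{n_-}^{m_-}$, where
\[
n_+=n_-+1,\qquad m_++m_-=q,\qquad m_+n_++m_-n_-=-p,\qquad m_\pm>0 .
\]

The coefficient $\Gamma(k)$ of this product is a polynomial, with coefficients independent of $k$, in $g_\pm=k\hat P_\xi(n_\pm k)$ and $h_\pm=\hat P_\varphi(n_\pm k)$. It is therefore analytic for real $k$. Every term contains a factor $g_\pm$, and the terms linear in $g_\pm$ follow from \eqref{eq:M1} and the binomial theorem. Using $\rho_{n_\pm}=\pm m_\mp/q$, we find for small $k$
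\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma={}&\frac{(-1)^{q+1}(q-2)!}{q^2(m_+-1)!\,(m_--1)!}
\Bigl(\frac{qh_+}{m_-}\Bigr)^{m_+}\Bigl(-\frac{qh_-}{m_+}\Bigr)^{m_-}
\Bigl[m_-\frac{g_+}{h_+}+m_+\frac{g_-}{h_-}\Bigr]\\
&+O(|g_+|^2+|g_-|^2).
\end{split}
\end{equation}
Since $P_\xi\not\equiv0$, the Taylor series of $\hat P_\xi$ starts with a term $g_*\kappa^j$, where $g_*\ne0$ and $j\ge0$. As $k\to0$ the square bracket equals
\[
\frac{g_*}{\hat P_\varphi(0)}\,(m_-n_+^j+m_+n_-^j)\,k^{j+1}+O(k^{j+2}),
\]
with $0^0=1$, while the remainder in \eqref{eq:Gamma} is $O(k^{2j+2})$. The consecutive integers $n_\pm$ cannot have opposite signs and cannot both vanish, so the leading term is nonzero. Thus $\Gamma$ has only isolated zeros. For $q=1$ the same holds for $\hat R(-pk)$ in \eqref{eq:M12}, because $\hat R(0)=\hat P_\varphi(0)$.

We can now choose the parameters in turn, recalling that there are only countably many ratios $p/q$. For $L$ outside a countable set, none of the lowest coefficients vanishes, so every $M_{p/q}$ is a nonzero analytic function of $c$. For $c$ outside a countable set all the $M_{p/q}$ are nonzero, and by \eqref{eq:KM} every $K_{p/q}$ is a nonzero analytic function on each of the half-lines $v>0$ and $v<0$. Combining this with the previous section gives our main result.

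\medskip\noindent\textbf{Harmonic entrainment:} \emph{Let a stable pattern satisfying \eqref{eq:cw} be driven by the train \eqref{eq:train}. Choose $L$, then $c$, then $v\neq0$, each outside a countable set. Then $K_{p/q}\ne0$ for every rational $p/q$, so each tongue has width of order exactly $a^q$. For every compact interval $I$ there is an $a_1>0$ such that, for all but countably many $a\in(0,a_1)$, every rational value taken by $\sigma(\omega)$ on $I$ belongs to a plateau of positive length. Each detuning inside a plateau supports a stable periodic state.}
\medskip

Two standard facts complete the picture. A strictly monotone family of circle homeomorphisms takes each irrational rotation number at most once \cite[Sec.~11.1]{kh}. Along a $C^1$ path of $C^3$ circle diffeomorphisms with nonconstant rotation number, the irrational values occupy a set of positive measure \cite{herman}. The plateaus are therefore dense, and the quasiperiodic states between them occupy a nowhere dense set of detunings of positive measure.

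Finally, condition \eqref{eq:cw} can be removed by giving the train a carrier wave number, $f\to e^{i\kappa x}f$. The substitution $\psi\to e^{i\kappa x}\psi$ restores an equation of the form \eqref{eq:pde} with the periodic signal, the detuning $\omega+\kappa v$, and the stable pattern $e^{-i\kappa x}\psi_0$. The new zero modes are $e^{-i\kappa x}(\psi_\xi-\kappa\psi_\varphi)$ and $e^{-i\kappa x}\psi_\varphi$. The new adjoint phase mode is therefore $e^{i\kappa x}(P_\varphi+\kappa P_\xi)$, whose integral is $\hat R(\kappa)$. Since $R\not\equiv0$, the result holds for \emph{every} stable pattern, for all $\kappa$ outside a discrete set.

\section{Harmonic and partial entrainment of complex Ginzburg-Landau pulses}
The QCGL equation is the case
\begin{equation}
\mathcal O[\psi]=d\psi''+N(|\psi|^2)\psi,\qquad N(\varrho)=\delta-i\omega_0+(\epsilon+i)\varrho+(\mu+i\nu)\varrho^2,
\end{equation}
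with $d=\beta+i/2$ and $\beta>0$. For a stable even pulse, $P_\xi$ is odd and $P_\varphi$ is even. Both solve
\begin{equation}\label{eq:adj}
dP''+N_1P+N_2^*P^*=0,\qquad N_1=(\varrho N)',\quad N_2=N'\psi_0^2,
\end{equation}
where the polynomials are evaluated at $\varrho=|\psi_0|^2$.

Stable pulses are known to bifurcate from the nonlinear Schr\"odinger soliton when the dissipative coefficients are small and suitably related \cite{kapitula,ks}. These pulses satisfy \eqref{eq:cw}, so they need no carrier. Indeed, let the pulses converge uniformly to a positive soliton $\psi_s$ as $\delta,\beta,\epsilon,\mu\to0$, with $N\to iN_s$ and $N_s(0)<0$. The functions $P_\varphi/|P_\varphi(0)|$ solve \eqref{eq:adj} with unit modulus and zero slope at $x=0$. They decay at a uniform exponential rate, because the limiting equation is hyperbolic at infinity. Every sequence of them thus has a subsequence that converges in $L^1$ to a nonzero even solution $P$ of the limiting equation, which separates into
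\[
(\tfrac12\partial_x^2+N_s)\re P=0,\qquad(\tfrac12\partial_x^2+N_s+2\psi_s^2N_s')\im P=0 .
\]
The decaying solutions are multiples of $\psi_s$ and $\psi_s'$ respectively, and the latter is odd. Hence $P$ is a nonzero multiple of $\psi_s$, whose integral is positive. This proves \eqref{eq:cw} near the conservative limit.

We turn to the single injected pulse $f=e^{-cx^2}$ of Ref.~\cite{mzg}. The system \eqref{eq:lock} is now a flow on a cylinder. By the Poincar\'e-Bendixson theorem it has no quasiperiodic motion, and a periodic orbit, being a simple closed curve, winds around the cylinder at most once. So for $a<a_0$, whatever the disparities, \emph{a single pulse produces no hierarchy of winding ratios}. We now show that orbits that wind once, with trapped position and slipping phase, do occur.

Fix $\omega\ne0$, so that $\theta$ is monotone for small $a$, and let $a^2E(y)$ be the mean over $\theta$ of the second-order part of $C_\xi$ at $v=0$. At $v=0$, the equation $dy/d\theta=(v-C_\xi)/(\omega-C_\varphi)$ has the first-order solution $y-(a/\omega)\im[(e^{i\theta}-1)A(y)]$. Iterating once, we find the displacement during one turn of the phase,
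\begin{equation}\label{eq:drift}
\Delta y=\frac{2\pi}{|\omega|}\bigl[a^2V(y)-v+O(a^3+a|v|)\bigr],\qquad V=E+\frac{V_0}{\omega},
\end{equation}
uniformly in $y$ and for bounded $v$, where $V_0=\frac12\re[A^*(B-iA')]$. Averaging over a slipping phase was used in a similar way for modulated waves at large detuning \cite{rsty}.

By \eqref{eq:full} and \eqref{eq:F}, $a^2E$ is the mean of the quadratic part of $\ell_\xi\bigl(Q(w_1)+\re(zA)w_1'+i\re(zB)w_1\bigr)$, where
\[
w_1=\int_0^\infty e^{t\mathcal L}\,\Pi\bigl(ze^{i\omega t}f_y\bigr)\,dt
\]
is the first-order part of $W$. The spectral gap makes $E$ analytic for all real $\omega$. As $|y|\to\infty$, $f_y$ tends weakly to zero in $L^2$. Then $w_1$ tends weakly to zero in $H^1$, and hence locally uniformly, while remaining bounded. Since $P_\xi$ is localized and $A,B\to0$, it follows that $V\to0$.

Let $v=a^2v_2$, with $v_2\neq0$ fixed and $\inf V<v_2<\sup V$. Because $V$ vanishes at both ends of the line, there are points $y_1<y_2$ with $V(y_1)>v_2>V(y_2)$. For small $a$ the increasing map $y\mapsto y+\Delta y$ sends $[y_1,y_2]$ into its interior, and all its orbits there converge to fixed points. An open set of initial fields is thus captured in periodic states that travel with the signal. If instead $v_2$ lies outside $[\inf V,\sup V]$, then $\Delta y$ is bounded away from zero and the pattern escapes. Moreover, $\omega V=V_0+\omega E$ is analytic in $\omega$. The window is therefore open for all $\omega$ outside a discrete set, provided that $V_0\not\equiv0$.

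For QCGL pulses this proviso follows from stability. Suppose that $V_0\equiv0$ for a set of $c$ that accumulates in $(0,\infty)$, and so by analyticity for all $c>0$. Since $B-iA'=\int Rf_y\,dx$, this says that
\[
\iint\Sigma(x,x')\,e^{-2c[y+(x+x')/2]^2}e^{-c(x-x')^2/2}\,dx\,dx'=0,\qquad\Sigma(x,x')=\re[P_\xi(x)^*R(x')],
\]
for all $y$ and $c$. Gaussian convolution and the Laplace transform are injective, so $\Sigma(x,x')+\Sigma(x',x)=0$. The first term is odd in $x$ and the second is even, and hence $\Sigma\equiv0$. Neither $P_\xi$ nor $R$ vanishes identically, so their values lie on two perpendicular lines in the complex plane. By \eqref{eq:R}, $P_\xi=e^{i\chi}p_1$ and $P_\varphi=ie^{i\chi}p_2$, with constant $\chi$ and real $p_1,p_2$. Eliminating $N_2$ between the two equations \eqref{eq:adj} gives
\[
d\,(p_1''p_2+p_1p_2'')+2N_1p_1p_2=0 .
\]
The zeros of $p_1p_2$ are isolated, so $N_1/d$ is real everywhere, and the polynomial $N/d$ has real coefficients.

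In that case the real and imaginary parts of $\psi_0$ are decaying solutions of the same real linear second-order equation, and we may take $\psi_0$ to be real. Then $\mathcal L=-d\mathcal H$, where $\mathcal H$ is symmetric for the product $(g,h)=\re\int g^*h\,dx$. On real functions $\mathcal H$ is a Schr\"odinger operator whose zero mode $\psi_0'$ changes sign, so $(w,\mathcal Hw)<0$ for some $w$. Under the linearized evolution
\[
\frac{d}{dt}(w,\mathcal Hw)=-2\beta\,(\mathcal Hw,\mathcal Hw)\le0 .
\]
Stability, however, makes $w$ converge to a zero mode, on which this form vanishes. The contradiction proves the following result.

\medskip\noindent\textbf{Partial entrainment:} \emph{Let any stable even QCGL pulse be driven by a single Gaussian. Choose $c>0$, then $\omega\ne0$, each outside a discrete set. Then $\inf V<\sup V$. As $a\to0$ with $v/a^2$ fixed and nonzero, the position can be entrained if $v/a^2$ lies strictly between these bounds, and cannot be if it lies strictly outside them.}
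\medskip

The detuning here is independent of $a$ and may be arbitrarily large, whereas stationary locking requires $\omega=O(a)$.

\section{Conclusions}
The bounded locking domain of Ref.~\cite{mzg} is only one part of the entrainment diagram of a pattern with phase symmetry. Under a generic Gaussian pulse train there is a tongue along every rational direction $\omega=kvp/q$ of the disparity plane, with width of order $a^q$. At small velocity the prefactor scales as $|v|^{1-q}$ and is fixed by the two adjoint zero modes. For $q\ge2$ this universal prefactor vanishes when the position is decoupled from the signal, so it is a joint effect of the two broken symmetries. A single injected pulse gives no such hierarchy, but it can still hold the position of a Ginzburg-Landau pulse while the phase slips.

These results concern weak injection. We have not estimated the thresholds $a_0$ and $a_1$, or located the exceptional parameters at which a tongue may close. Patterns with several internal phases remain to be studied. Their locking systems have room for invariant tori even under a single injected pulse, so they may show harmonic entrainment without a periodic signal.

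\end{document}
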